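# Cramer's rule for Hecke symmetries and the invertibility of quantum supermatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phùng Hồ Hải proved that a quantum supermatrix attached to the Hecke sum of an even and an odd Hecke symmetry, with $q$ generic, is invertible if and only if its diagonal blocks are. He also expressed its Berezinian through these blocks. We prove a Cramer rule and a necessary and sufficient invertibility criterion for every Hecke symmetry, over every field and for every $q\neq0$. For generic $q$ the criterion says that the numerator and the denominator of the Berezinian are invertible. We also extend both parts of the block theorem, and show that the matrix bialgebra always embeds flatly in its Hopf envelope.

## 1. Introduction

### Setting

Fix a field $\Bbbk$ and $q\in\Bbbk^\times$. A *Hecke symmetry* on a finite-dimensional space $V\ne0$ is an operator $R$ on $V\otimes V$ that satisfies the braid relation and $(R-q)(R+1)=0$, and is *closed*: its partial transpose $V^*\otimes V\to V\otimes V^*$ is invertible. The Hecke algebra $\mathcal H_m$ acts on $V^{\otimes m}$, with the generator $g_i$ acting as $R_i$.

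A *quantum matrix* over an algebra $K$ is an element $Z\in \operatorname{End}V\otimes K$ with $RZ_1Z_2=Z_1Z_2R$. Then $Z^{\otimes m}:=Z_1\cdots Z_m$ commutes with $\mathcal H_m$. Let $E=\bigoplus E_m$ be the bialgebra generated by the universal quantum matrix. Its Hopf envelope $H$ is obtained by adjoining the entries of $Z^{-1}$. We write $\langle M\rangle$ for the span of the entries of a matrix $M$.

This setting includes the super convention of [H1]. Adjoin to a superalgebra an involution $\sigma$ implementing parity, and replace $z^i_j$ by $\sigma^{\hat i}z^i_j$. This removes the signs from the relations and does not affect invertibility of $Z$ or of its diagonal blocks.

We say that $R$ is a *Hecke sum* of $R_+$ and $R_-$ if $V=V_+\oplus V_-$, $R$ restricts to $R_\pm$ on $V_\pm\otimes V_\pm$, and
$$R|_{V_-\otimes V_+}=P+\varepsilon,\qquad R|_{V_+\otimes V_-}=Q+\varepsilon'.$$
Here $P:V_-\otimes V_+\to V_+\otimes V_-$ is invertible, $Q=qP^{-1}$, and $\{\varepsilon,\varepsilon'\}=\{0,q-1\}$.

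The *generic case* means that $\operatorname{char}\Bbbk=0$ and $q$ is either $1$ or not a root of unity. In this case, for a partition $\lambda$ of $m$, choose a primitive idempotent $e_\lambda\in\mathcal H_m$ of type $\lambda$. Put $V_\lambda=e_\lambda V^{\otimes m}$, and let $Z_\lambda$ be the restriction of $Z^{\otimes m}$ to $V_\lambda$. The *birank* $(r,s)$ of $R$ is characterized by the condition that $V_\lambda\ne0$ if and only if $\lambda_{r+1}\le s$ [H3].

### Previous results

The main theorem of [H1] concerns the generic case and a Hecke sum of symmetries of biranks $(r,0)$ and $(0,s)$. It states that $Z=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ is invertible if and only if $A$ and $D$ are, and that
$$\operatorname{Ber}Z={\det}_qA\cdot{\det}_q(D-CA^{-1}B)^{-1}.$$
That paper asks whether a Berezinian exists in general, and whether it gives a criterion for invertibility. Not every Hecke symmetry is such a sum; see the examples in [H4]. The strongest related results I know are the following.

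* In the generic case, Hải proved that $E\to H$ is injective [H2]. He also proved that the monoidal category of $H$-comodules depends only on $q$ and the birank, and that the Koszul complex always defines a group-like element $\operatorname{Ber}\in H$ [H4, H5]. This answers the first question.
* In the generic case, the Cayley–Hamilton theorem of Gurevich, Pyatov and Saponov [GPS1, GPS2] inverts $Z$ when a certain Schur function of $Z$ is invertible. This condition is not necessary: for ordinary supermatrices with $rs>0$ it fails at the identity matrix.
* One has $H=E[\delta^{-1}]$, with $\delta\in E$ group-like, for even symmetries in the generic case [Gu]. Farinati and García extended this to braidings with a suitable finite-dimensional Frobenius-type algebra [FG, Fa]. No such $\delta$ exists in the generic case when $rs>0$ (see §5).
* For arbitrary $q$, Skryabin obtained monoidal equivalences between comodule categories of the bialgebras $E$ [Sk1, Sk2].

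### New results

Let $n$ be the largest integer for which $\mathcal H_n$ acts faithfully on $V^{\otimes n}$. Since $m!>(m/3)^m$, we have $1\le n<3(\dim V)^2$. In §3 we define an explicit nonzero ideal $\mathcal Y\subset\mathcal H_n$. Fix any $0\neq y\in\mathcal Y$ and put $M=yZ^{\otimes n}$.

**Theorem A.** *Let $\Bbbk$, $q$ and $R$ be arbitrary.*

1. *For every entry $m$ of $M$ there are matrices $a_m,a'_m$ over $E_{n-1}$ with $Za_m=m\cdot1=a'_mZ$.*
2. *A quantum matrix over any algebra $K$ has a right inverse if and only if $\langle M\rangle K=K$. It has a left inverse if and only if $K\langle M\rangle=K$.*
3. *The map $E\to H$ is injective, and $H$ is flat over $E$ on both sides. The ideal $I=\langle M\rangle E=E\langle M\rangle$ satisfies $IH=H=HI$. Every $h\in H$ satisfies $I^kh+hI^k\subset E$ for some $k$.*

The next theorem answers the second question of [H1]. It needs no block decomposition.

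**Theorem B.** *In the generic case, let $R$ have birank $(r,s)$. Put $\alpha=((s+1)^r)$, $\beta=(s^{r+1})$ and $\nu=((s+1)^r,s)$.*

1. *A quantum matrix $Z$ is invertible if and only if $Z_\alpha$ and $Z_\beta$ are invertible.*
2. *There is a linear isomorphism $\Gamma:V_\alpha\to V_\beta$ such that $\Gamma Z_\alpha\Gamma^{-1}=Z_\beta\cdot\operatorname{Ber}Z$ for every invertible quantum matrix $Z$.*
3. *The set of denominators $\{m\in E: Z^{-1}m\text{ has entries in }E\}$ equals $I=\bigoplus_{\lambda\supseteq\nu}\langle Z_\lambda\rangle$. In particular, the degree $n=rs+r+s$ in Theorem A(1) is the least possible.*

**Theorem C.** *Let $V=V_+\oplus V_-$ with $V_\pm\neq0$, and write a quantum matrix as $Z=\begin{pmatrix}A&B\\C&D\end{pmatrix}$.*

1. *Let $\Bbbk$ and $q$ be arbitrary, and suppose $R(V_-\otimes V)\subset V\otimes V_-$. Then $R$ induces Hecke symmetries on $V_-$ and on $V_+\cong V/V_-$. Suppose that $\operatorname{Hom}_{\mathcal H_m}(V_-^{\otimes m},V_+^{\otimes m})=0$ for some $m$. Then $Z$ is invertible if and only if $A$ and $D$ are.*
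2. *In the generic case, let $R$ be a Hecke sum of two Hecke symmetries of arbitrary biranks. If $Z$ and $A$ are invertible, then $D-CA^{-1}B$ is an invertible quantum matrix for $R_-$, and*
$$\operatorname{Ber}_RZ=\operatorname{Ber}_{R_+}A\cdot\operatorname{Ber}_{R_-}(D-CA^{-1}B).$$

The theorem of [H1] is the case of a generic Hecke sum with biranks $(r,0)$ and $(0,s)$. There $m=rs+1$ works, $\operatorname{Ber}_{R_+}=\det_q$, and $\operatorname{Ber}_{R_-}=\det_q^{-1}$.

Finally, we extend the equivalence theorem of [H5] to all fields and all $q$. This carries Skryabin's approach from $E$ to $H$. If $R'$ is a Hecke symmetry on $V'$ with the same $q$, an *$(R,R')$-matrix* is an element $Z\in\operatorname{Hom}(V',V)\otimes K$ with $RZ_1Z_2=Z_1Z_2R'$.

**Theorem D.** *For arbitrary $\Bbbk$ and $q$, the following are equivalent.*

* (a) *There is an invertible $(R,R')$-matrix over a nonzero algebra.*
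* (b) *For every $m$, the $\mathcal H_m$-modules $V^{\otimes m}$ and $V'^{\otimes m}$ have the same indecomposable summands, ignoring multiplicities.*
* (c) *There is a linear monoidal equivalence between the comodule categories of the two Hopf envelopes that takes $(V,R)$ to $(V',R')$.*

The statements about Berezinians concern the generic case only. I do not construct a Berezinian for general $R$ at roots of unity.

## 2. Closed maps

Let $W$ be finite-dimensional, and write a linear map $\gamma:W\otimes V\to V\otimes W$ as $\gamma(w\otimes v)=\sum\varphi v\otimes\chi w$. It is invertible if and only if $\sum\varphi\otimes\chi$ is a unit of $\operatorname{End}V\otimes\operatorname{End}W$.

Call $\gamma$ *closed* if $\sum\varphi\otimes\chi$ is a unit of $\operatorname{End}V\otimes(\operatorname{End}W)^{\rm op}$. Equivalently, its partial transpose $\gamma^\sharp:V^*\otimes W\to W\otimes V^*$ is invertible. Call $\gamma$ *regular* if it is invertible and closed. We use two facts.

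**(R1)** If $\gamma$ is regular, so is its iterate $W^{\otimes m}\otimes V\to V\otimes W^{\otimes m}$. Indeed, in both algebras the iterate is a product of $m$ units.

**(R2)** Suppose $\gamma$ is regular and *triangular* in one factor: all the $\varphi$ can be chosen to preserve a given subspace of $V$, or all the $\chi$ a given subspace of $W$. Then the two diagonal blocks of $\gamma$ are regular. Indeed, a unit lying in a finite-dimensional subalgebra is a unit of that subalgebra, and passing to a diagonal block is a homomorphism.

By (R1), the map $c_m=R_1\cdots R_m:V^{\otimes m}\otimes V\to V\otimes V^{\otimes m}$ is regular. It satisfies $c_m(h\otimes1)=(1\otimes h)c_m$ for $h\in\mathcal H_m$. When a tensor product is grouped into two factors, the subscripts $1,2$ refer to those factors.

**Lemma 1.** *Let $\gamma,\gamma'$ be regular, and let the matrices below have compatible sizes.*

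1. *$\langle N_1\gamma M_1\rangle=\langle N\rangle\langle M\rangle$ and $\langle M_2\gamma N_2\rangle=\langle M\rangle\langle N\rangle$.*
2. *If $\gamma M_1=Z_1F$, then each entry $m$ of $M$ satisfies $m\cdot1=Za$ for a matrix $a$ with entries in $\langle F\rangle$. If $M_2\gamma=FZ_2$, then likewise $m\cdot1=a'Z$.*
3. *If $\gamma M_1Z_2=Z_1M_2\gamma'$, then $\langle M\rangle\langle Z\rangle=\langle Z\rangle\langle M\rangle$. If also $Z$ has an inverse $T$, then $T_1\gamma M_1=M_2\gamma'T_2$ and $\langle T\rangle\langle M\rangle=\langle M\rangle\langle T\rangle$.*

*Proof.* Write $\gamma(w_a\otimes v_j)=\sum\gamma^{ib}_{aj}v_i\otimes w_b$. Closedness says that $(\gamma^{ib}_{aj})$ is invertible as a matrix with row index $(i,a)$ and column index $(b,j)$. Let $\Psi$ be its inverse.

The entries of $N_1\gamma M_1$ are $\sum_{i,a}N^p_iM^a_t\gamma^{ib}_{aj}$. Applying $\Psi$ recovers every product $N^p_iM^a_t$. This proves the first equality in (1). For $N=1$ and $\gamma M_1=Z_1F$, it gives
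$$\delta^p_iM^a_t=\sum_e Z^p_e\sum_{b,j}F^{eb}_{tj}\,\Psi_{(b,j),(i,a)},$$
which is the first assertion of (2). The second assertions follow in the same way, by contracting with $\Psi$ over $(i,a)$.

The first claim of (3) follows from invertibility of $\gamma$ and $\gamma'$. For the rest, multiply the relation by $T_1$ on the left and $T_2$ on the right, and apply (1). ∎

## 3. Cramer's rule

We derive matrix identities from the kernel of the Hecke algebra action. This idea goes back to Razmyslov and Procesi for the symmetric group, and is used in [GPS1]. Here we take no traces and need no semisimplicity.

Let $J\neq0$ be the annihilator of $V^{\otimes(n+1)}$ in $\mathcal H_{n+1}$. Let $(g_w)$ be the standard basis, and put $c=g_1\cdots g_n$. The usual coset decomposition gives
$$\mathcal H_{n+1}=c\,(\mathcal H_n\otimes1)\oplus\mathcal M,$$
where
$$\mathcal M=\operatorname{span}\{g_w:w(n+1)\ne1\}=\sum_{i=2}^{n+1}g_i\cdots g_n(\mathcal H_n\otimes1).$$
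Define $\pi:\mathcal H_{n+1}\to\mathcal H_n$ by $x\equiv c(\pi(x)\otimes1)\pmod{\mathcal M}$, and put
$$\mathcal Y=\pi(J).$$

**Lemma 2.** *$\mathcal Y$ is a nonzero two-sided ideal of $\mathcal H_n$.*

*Proof.* The space $\mathcal M$ is stable under left multiplication by $1\otimes\mathcal H_n$ and right multiplication by $\mathcal H_n\otimes1$. Hence $\pi((1\otimes a)x(b\otimes1))=a\pi(x)b$, so $\mathcal Y$ is an ideal.

The standard trace on $\mathcal H_{n+1}$ satisfies $\tau(g_ug_v)=q^{\ell(u)}\delta_{uv,1}$, so it is nondegenerate. The coefficient of $c$ in $x$ is $q^{-n}\tau(g_n\cdots g_1x)$. If $\pi(J)=0$, then $\tau$ vanishes on the ideal $g_n\cdots g_1J=J$. This forces $J=0$, a contradiction. ∎

Fix $0\ne y\in\mathcal Y$. By the choice of $n$, it acts nontrivially on $V^{\otimes n}$.

For later use, let $R'$ be a Hecke symmetry such that $V'^{\otimes m}$ and $V^{\otimes m}$ have the same annihilator for every $m$. The main case is $R'=R$. Let $Z$ be an $(R,R')$-matrix over $K$, and put $M=yZ^{\otimes n}=Z^{\otimes n}y$.

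**Proposition 3.** *Parts (1) and (2) of Theorem A hold for $Z$. Moreover, $\langle M\rangle\langle Z\rangle=\langle Z\rangle\langle M\rangle$.*

*Proof.* Choose $x\in J$ with $\pi(x)=y$. Since $g_i\cdots g_n\in1\otimes\mathcal H_n$ for $i\ge2$, we can write
$$x=c(y\otimes1)+\sum_j(1\otimes a_j)(b_j\otimes1),\qquad a_j,b_j\in\mathcal H_n.$$
Put
$$F=-\sum_j(1\otimes a_j)\,Z_2\cdots Z_n\,(b_j\otimes1).$$
Its entries are homogeneous of degree $n-1$ in the entries of $Z$.

Expand the identity $x\,Z_1\cdots Z_n=0$. The element $b_j\otimes1$ passes through $Z_1\cdots Z_n$, and $1\otimes a_j$ commutes with $Z_1$. We obtain
$$c\,(M\otimes1)=Z_1F.$$
Similarly, expanding $Z_2\cdots Z_{n+1}\,x=0$ and using $c(y\otimes1)=(1\otimes y)c$ gives
$$(1\otimes M)\,c=FZ_{n+1}.$$
Lemma 1(2) now proves (1).

If $\sum_m m\kappa_m=1$ with $\kappa_m\in K$, then $\sum_m a_m\kappa_m$ is a right inverse of $Z$. Conversely, if $ZT=1$, then $M\,T_n\cdots T_1=y$. The right side is a nonzero matrix over $\Bbbk$, so $1\in\langle M\rangle K$. The argument for left inverses is symmetric.

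Finally, $cM_1Z_2=Z_1M_2c$, so Lemma 1(3) gives the last claim. ∎

**Lemma 4.** *If $Z$ has an inverse $T$ over $K$, then $T$ is an invertible $(R',R)$-matrix over $K^{\rm op}$.*

*Proof.* The matrix $T^{\otimes m}$ computed over $K^{\rm op}$ equals $(Z^{\otimes m})^{-1}$ computed over $K$. So $T$ is an $(R',R)$-matrix over $K^{\rm op}$. Multiplying $y(Z^{\otimes n})^{-1}$ by $Z^{\otimes n}$ on either side gives $y$. Hence its entries generate $K$ both as a left ideal and as a right ideal. Apply Proposition 3 over $K^{\rm op}$. ∎

In particular, $Z\mapsto Z^{-1}$ defines an algebra map $H\to H^{\rm op}$. It satisfies the antipode identities on the entries of $Z$ and $Z^{-1}$. This recovers the known fact that inverting $Z$ produces the Hopf envelope.

## 4. Proof of Theorem A(3)

### Injectivity

We use a version of Majid's braided addition of quantum matrices [Ma]. Let $X\in\operatorname{End}V\otimes\operatorname{End}_\Bbbk E$ be the matrix of left multiplications by the entries of $Z$. We construct an invertible, degree-preserving operator matrix $Y$ such that $X+Y$ is a quantum matrix.

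Identify the degree $m$ part of the free algebra on the entries of $Z$ with $\operatorname{End}(V^{\otimes m})^*$. Put $\bar c_m=R_m\cdots R_1$. Define the entries of $Y$, as linear operators on this space, by
$$Y_1(Z_2\cdots Z_{m+1})=q^{-m}\,c_m\,Z_1\cdots Z_m\,\bar c_m. \tag{1}$$

Write $c_m(w\otimes v)=\sum\varphi v\otimes\chi w$ and $\bar c_m(v\otimes w)=\sum\bar\chi w\otimes\bar\varphi v$. Let $\ell_\chi$ and $\rho_{\bar\chi}$ be the transposes of left multiplication by $\chi$ and right multiplication by $\bar\chi$. In degree $m$,
$$Y=q^{-m}\Big(\sum\varphi\otimes\ell_\chi\Big)\Big(\sum\bar\varphi\otimes\rho_{\bar\chi}\Big).$$
The map $\ell$ is an antihomomorphism, so the first sum is invertible because $c_m$ is closed. The map $\rho$ is a homomorphism, so the second is invertible because $\bar c_m$ is invertible.

For $h\in\mathcal H_m$ we have $(1\otimes h)c_m=c_m(h\otimes1)$ and $\bar c_m(1\otimes h)=(h\otimes1)\bar c_m$. Hence the entries of $Y$ preserve the span of the entries of the commutators $[h,Z^{\otimes m}]$. They therefore descend to $E_m$. By finite dimensionality, $Y$ remains invertible on $V\otimes E_m$.

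Evaluating on $Z_3\cdots Z_{m+2}$ and using (1) gives
$$Y_1X_2=q^{-1}RX_1Y_2R,\qquad Y_1Y_2(Z_3\cdots Z_{m+2})=q^{-2m}\,b\,Z_1\cdots Z_m\,\bar b.$$
Here $b=(R_2\cdots R_{m+1})(R_1\cdots R_m)$, and $\bar b$ is the reversed word. The braid relations give $R_1b=bR_{m+1}$ and $\bar bR_1=R_{m+1}\bar b$. So $Y_1Y_2$ commutes with $R$.

For any matrix $G$, the Hecke relation shows that $G+q^{-1}RGR$ commutes with $R$. Taking $G=X_1Y_2$, we conclude that $X+Y$ is a quantum matrix.

On $E/E_{>m}$, the matrix $X$ raises degrees, while $Y$ preserves degrees and is invertible. So $X+Y$ is invertible there and defines a representation of $H$. If $e\in E$ has top component $e_m\neq0$, then
$$e(X+Y)\cdot1=e_m+\text{terms of lower degree}\ne0.$$
Thus $e$ has nonzero image in $H$.

### Localization and flatness

By Proposition 3, $\langle M\rangle E=E\langle M\rangle$ and $IH=H=HI$. Let $T=Z^{-1}$. Cramer's rule reads $Tm=a_m$ and $mT=a'_m$. Hence $\langle T\rangle I^{k+1}\subset I^k$ and $I^{k+1}\langle T\rangle\subset I^k$. It follows that each $h\in H$ satisfies $hI^k+I^kh\subset E$ for large $k$.

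Suppose $\sum_j e_jh_j=0$, with $e_j\in E$ and $h_j\in H$. Choose $k$ with $h_jI^k\subset E$ for all $j$, and write $1=\sum_l m_lf_l$ with $m_l\in I^k$ and $f_l\in H$. Then
$$h_j=\sum_l(h_jm_l)f_l,\qquad h_jm_l\in E,\qquad\sum_je_j(h_jm_l)=0.$$
This is the equational criterion for flatness of $H$ as a left $E$-module. The other side is symmetric. ∎

## 5. Proof of Theorem B

Assume the generic case. We use the following known results, which are unaffected by extension of $\Bbbk$.

**(F1)** [H2, H3] The nonzero $V_\lambda$ are absolutely simple, pairwise nonisomorphic $E$-comodules, and $E=\bigoplus\langle Z_\lambda\rangle$. Their tensor products follow the Littlewood–Richardson rule, with zero terms omitted.

**(F2)** [H5] Let $\Lambda=T(V)/(\operatorname{Im}(R+1))$ and $S^\vee=T(V^*)/(\operatorname{Im}(R^*-q))$, where duality reverses the order of tensor factors. The Koszul complex $\mathcal K=\Lambda\otimes S^\vee$ has differential $d(a\otimes f)=\sum_i ax_i\otimes\xi^if$, for dual bases $x_i,\xi^i$. Its homology is one-dimensional and lies in bidegree $(r,s)$. This $H$-comodule defines $\operatorname{Ber}$.

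**(F3)** [H4] If $V_\lambda\neq0$ and $\lambda\supseteq(s^r)$, then $V_\lambda$ is a projective $H$-comodule.

**Proof of (1).** The smallest partition with $V_\lambda=0$ is $((s+1)^{r+1})$. So $n=rs+r+s$, and $J$ is the block of this rectangle. The corresponding simple module restricts to the simple $\mathcal H_n$-module of type $\nu$. Since $\pi$ is right $\mathcal H_n$-linear, Lemma 2 shows that $\mathcal Y$ is the block of $\nu$. Hence $\langle M\rangle=\langle Z_\nu\rangle$, and Pieri's rule gives $I=\bigoplus_{\lambda\supseteq\nu}\langle Z_\lambda\rangle$.

If $Z$ is invertible, so is every $Z_\lambda$. Conversely, suppose that $Z_\alpha$ and $Z_\beta$ are invertible over $K$. Every constituent of $V_\alpha\otimes V_\beta$ has a diagram containing both $\alpha$ and $\beta$, hence containing $\nu$. So the entries of the invertible matrix $(Z_\alpha)_1(Z_\beta)_2$ lie in the image of $I$. Thus $IK=K=KI$, and Theorem A(2) applies.

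**Proof of (2).** The multiplicity count here is the one used in [H4] to show that the homology is nonzero. For ordinary supermatrices, the trace version of the formula is due to Khudaverdian and Voronov [KV].

We have
$$\operatorname{Hom}^H(V_\alpha,V_\beta\otimes\mathcal K^{k,l})=\operatorname{Hom}^H(V_\alpha\otimes V_{(l)},\,V_\beta\otimes V_{(1^k)}).$$
Let $V_\lambda\neq0$ be a common constituent of the two comodules on the right. Then $\lambda/\alpha$ is a horizontal strip and $\lambda/\beta$ is a vertical strip. This forces $\lambda_i=s+1$ for $i\le r$, $\lambda_{r+1}=s$ and $\lambda_{r+2}=0$. So $\lambda=\nu$. The displayed space is therefore $\Bbbk$ for $(k,l)=(r,s)$ and zero otherwise.

By (F3), the functor $\operatorname{Hom}^H(V_\alpha,V_\beta\otimes-)$ is exact. Hence $\operatorname{Hom}^H(V_\alpha,V_\beta\otimes\operatorname{Ber})=\Bbbk$. Both comodules are simple, so a nonzero element $\Gamma$ is an isomorphism. Its colinearity is the asserted formula.

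**Proof of (3).** Let $\mathfrak d$ be the set of denominators. Theorem A gives $I\subset\mathfrak d$.

Let $m\in\mathfrak d$, so that $m\cdot1=Za$ with $a$ over $E$. Apply the coproduct $\Delta$, marking the two tensor factors by primes. This gives $T'\Delta(m)=Z''\Delta(a)$, which has entries in $E\otimes E$. So $\mathfrak d$ is a right subcomodule of $E$. It suffices to show that a simple subcomodule $W\cong V_\lambda$ of $\mathfrak d$ has $\lambda\supseteq\nu$.

Write $T=(t^j_i)$. The map
$$V^*\otimes W\to E^{\dim V},\qquad \xi^j\otimes m\mapsto(t^j_im)_i,$$
is $H$-colinear. It is injective because $T$ is invertible over $H^{\rm op}$, by Lemma 4. So $V^*\otimes V_\lambda$ is an $E$-comodule, and hence semisimple.

Now $\operatorname{Hom}(V^*\otimes V_\lambda,V_\mu)=\operatorname{Hom}(V_\lambda,V\otimes V_\mu)$. Therefore $V^*\otimes V_\lambda$ is the multiplicity-free sum of the $V_\mu$ obtained by removing one box from $\lambda$. Its endomorphism algebra has dimension $p$, the number of removable boxes.

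By (R2), the restriction $V_\lambda\otimes V\to V\otimes V_\lambda$ of $c_{|\lambda|}$ is regular. Its partial transpose is a comodule isomorphism $V^*\otimes V_\lambda\cong V_\lambda\otimes V^*$. Hence
$$p=\dim\operatorname{Hom}(V^*\otimes V_\lambda,V_\lambda\otimes V^*)=\dim\operatorname{Hom}(V_\lambda\otimes V,V\otimes V_\lambda).$$
The right side counts the addable boxes of $\lambda$ that give a nonzero comodule. There are $p+1$ addable boxes in all, so one of them gives zero. That box must be $(r+1,s+1)$, and so $\lambda\supseteq\nu$. ∎

*Remark.* If $rs>0$, $\lambda\ne\varnothing$ and $V_\lambda\neq0$, then $V_\lambda\otimes V$ has at least two constituents. So $\dim V_\lambda\ne1$, and $E$ has no group-like element of positive degree. Thus no group-like determinant in $E$ can detect invertibility.

## 6. Proof of Theorem C(1)

**Induced maps.** By hypothesis and (R2), $R$ induces regular maps $\gamma_\pm:V_\pm\otimes V\to V\otimes V_\pm$. We have $R=qR^{-1}+q-1$ and $R^{-1}(V\otimes V_-)=V_-\otimes V$. It follows that
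$$R(V\otimes V_-)\subset V_-\otimes V+V\otimes V_-,\qquad R(V_-\otimes V_-)\subset V_-\otimes V_-.$$
So both $\gamma_\pm$ are triangular in the factor $V$, with respect to $V_-$. By (R2), the induced operators $R_\pm$ on $V_\pm\otimes V_\pm$ are Hecke symmetries. The iterates $\gamma_\pm^{(k)}:V_\pm^{\otimes k}\otimes V\to V\otimes V_\pm^{\otimes k}$ are regular and triangular in $V$.

Let $\iota:V_-\to V$ be the inclusion and $p:V\to V_+$ the projection, so that $B=pZ\iota$. The maps $\iota^{\otimes k}$ and $p^{\otimes k}$ are $\mathcal H_k$-linear, so $B^{\otimes k}$ is an intertwiner. The hypothesis therefore gives $\langle B\rangle^m=0$.

Compose $c_kZ^{\otimes(k+1)}=Z^{\otimes(k+1)}c_k$ with $1\otimes p^{\otimes k}$ on the left and $\iota^{\otimes k}\otimes1$ on the right. This gives
$$\gamma_+^{(k)}(B^{\otimes k})_1Z_2=Z_1(B^{\otimes k})_2\gamma_-^{(k)}. \tag{2}$$

**Suppose $A$ and $D$ are invertible.** We may assume that $K$ is generated by the entries of $Z$, $A^{-1}$ and $D^{-1}$. Put $\mathfrak n_k=K\langle B\rangle^kK$.

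Modulo $\mathfrak n_{k+1}$, we may delete the block $B$ from the two copies of $Z$ in (2). All factors are then triangular in $V$. The diagonal blocks give relations of the same form, with $A$ or $D$ in place of $Z$. By Lemma 1(3), the space $\langle B\rangle^k$ commutes modulo $\mathfrak n_{k+1}$ with each of $\langle Z\rangle$, $\langle A^{-1}\rangle$ and $\langle D^{-1}\rangle$.

Hence $\langle B\rangle^kK\subset K\langle B\rangle^k+\mathfrak n_{k+1}$, and so $\mathfrak n_k\mathfrak n_1\subset\mathfrak n_{k+1}$. Thus $\mathfrak n_1^m=0$. Modulo $\mathfrak n_1$, the matrix $Z$ is triangular with invertible diagonal blocks. So $Z$ is invertible.

**Suppose $Z$ has an inverse $T$.** We may assume that $K$ is generated by the entries of $Z$ and $T$. By (2) and Lemma 1(3), $\langle B\rangle K=K\langle B\rangle$. This ideal is nilpotent, so we may factor it out and assume $B=0$.

Now $pZ=Ap$, so $A$ is a quantum matrix for $R_+$. Let $M=y_+A^{\otimes k}$ be the matrix given by Theorem A for $R_+$. Let $(X\ \ Y)$ be the top block row of $T$. Then $AX=1$ and $AY=0$, so Theorem A gives
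$$\langle M\rangle K=K,\qquad\langle M\rangle\langle Y\rangle=0.$$

Put $\gamma=\gamma_+^{(k)}$. Projecting $c_kZ^{\otimes(k+1)}=Z^{\otimes(k+1)}c_k$ and applying $y_+$ gives $\gamma M_1Z_2=Z_1M_2\gamma$. Hence $T_1\gamma M_1=M_2\gamma T_2$. Take the block from $V_-$ to $V_+$ in the factor $V$. If $\gamma^+$ and $\gamma^-$ are the diagonal blocks of $\gamma$, we get
$$Y_1\gamma^-M_1=M_2\gamma^+Y_2=0.$$
By Lemma 1(1), $\langle Y\rangle\langle M\rangle=0$. Since $\langle M\rangle K=K$, we obtain $Y=0$. So $Z$ and $T$ are both triangular, and $A$ and $D$ are invertible. ∎

## 7. Proof of Theorem C(2)

Put $l=CA^{-1}$, $u=A^{-1}B$ and $N=\operatorname{diag}(A,\,D-CA^{-1}B)$. Then $Z=LNU$, where $L=1+l$ and $U=1+u$. In particular, $N$ is invertible.

Grade $V^{\otimes m}$ by the number of factors $V_-$. The action of $\mathcal H_m$ preserves this grading. A *Gauss factorization* is a product
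$$(1+\text{degree-raising})\,(\text{invertible of degree }0)\,(1+\text{degree-lowering}).$$
Such a factorization is unique. So if $Z^{\otimes m}$ has one, each of its factors commutes with $\mathcal H_m$.

The operator $\tilde R=R-\varepsilon$ is either $R$ or $qR^{-1}$. It restricts to $P$ on $V_-\otimes V_+$. Write $\tilde R_\pm$ for its restrictions to $V_\pm\otimes V_\pm$.

**Step 1: the entries of $l$ commute with those of $u$.** Four blocks of the equation $\tilde RZ_1Z_2=Z_1Z_2\tilde R$ read
$$\tilde R_+A_1A_2=A_1A_2\tilde R_+,\qquad QA_1C_2=C_1A_2\tilde R_+,$$
$$\tilde R_+B_1A_2=A_1B_2P,\qquad QB_1C_2=C_1B_2P.$$
Substitute $C=lA$ and cancel $A_2$ on the right. The first line gives $QA_1l_2=l_1\tilde R_+A_1$. The second gives $QB_1l_2=l_1\tilde R_+B_1$. Hence $QA_1l_2u_1=QA_1u_1l_2$, and so $l_2u_1=u_1l_2$.

**Step 2: $N$ is a quantum matrix, and $Z^{\otimes m}$ has a Gauss factorization with middle factor $N^{\otimes m}$.** Put $w=N_2^{-1}u_1N_2$. By Step 1,
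$$Z_1Z_2=(L_1N_1L_2N_1^{-1})\cdot N_1N_2\cdot(1+w)(1+u_2).$$
So $N_1N_2$ commutes with $\tilde R$. So does $w+u_2$, the degree $-1$ part of the last factor. The two nonzero blocks of $w$ therefore satisfy $\tilde R_+w=u_2P$ and $Qw=u_2\tilde R_-$ respectively. Thus $\langle w\rangle\subset\langle u\rangle$.

Let $\mathcal U$ be the algebra generated by the entries of $u$. We have shown that the homomorphism $x\mapsto N^{-1}xN$ maps $\mathcal U$ into $\operatorname{End}V\otimes\mathcal U$.

Suppose inductively that $Z^{\otimes m}=L'N^{\otimes m}U'$ is a Gauss factorization, with the entries of $U'$ in $\mathcal U$. Then $U'$ commutes with $L_{m+1}$, and
$$Z^{\otimes(m+1)}=\big(L'N^{\otimes m}L_{m+1}(N^{\otimes m})^{-1}\big)\,N^{\otimes(m+1)}\,\big(N_{m+1}^{-1}U'N_{m+1}U_{m+1}\big).$$
This has the same form, which completes the induction.

**Step 3: $\operatorname{Ber}Z=\operatorname{Ber}N$.** Apply Theorem B(2) to the quantum matrix $\operatorname{diag}(1,t)$ over $\Bbbk[t^{\pm1}]$. Its Berezinian is a power of $t$, so $\Gamma$ shifts degrees by a constant.

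Now compare middle Gauss factors in $\Gamma Z_\alpha\Gamma^{-1}=Z_\beta\operatorname{Ber}Z$. This gives $\Gamma N_\alpha\Gamma^{-1}=N_\beta\operatorname{Ber}Z$. The left side also equals $N_\beta\operatorname{Ber}N$, and $N_\beta$ is invertible. The claim follows.

**Step 4: the block-diagonal case.** This is the Künneth argument of Lyubashenko and Sudbery [LS], with the coaction made explicit. We work with comodules over the Hopf algebra $H/(B,C)$. The maps $P$ and $Q$ are colinear. They are regular by the first paragraph of §6, with $V_+$ and $V_-$ interchanged if necessary.

The module $V^{\otimes m}$ is the direct sum of the modules induced from $V_+^{\otimes a}\otimes V_-^{\otimes b}$ with $a+b=m$. Indeed, these subspaces generate it, and the dimensions agree. Hence multiplication gives $\Lambda=\Lambda_+\otimes\Lambda_-$, and similarly $S^\vee=S^\vee_-\otimes S^\vee_+$. Therefore
$$\mathcal K=\Lambda_+\otimes\mathcal K_-\otimes S_+^\vee.$$

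The differential is $1\otimes d_-\otimes1+\partial$. The part $\partial$ inserts dual bases of $V_+$ and $V_+^*$ and moves them outwards. Thus
$$\partial(a\otimes\kappa\otimes f)=\sum_i a\,\psi(\kappa\otimes x_i)\otimes\xi^if$$
for a colinear map $\psi:\mathcal K_-\otimes V_+\to V_+\otimes\mathcal K_-$.

The mixed relations are $(1+\varepsilon)v=-Pv$ in $\Lambda$ and $(q-\varepsilon)f=Q^*f$ in $S^\vee$. Both scalars are nonzero. So $\psi$ moves $V_+$ past each $V_-^*$ by a nonzero multiple of $Q^\sharp$, and past each $V_-$ by a nonzero multiple of $P$. It therefore has the following properties.

* It is bijective, since $P$ and $Q^\sharp$ are.
* Its double iterate carries $1\otimes R_+$ to $R_+\otimes1$, by the braid relation.
* It satisfies $\psi(d_-\otimes1)=-(1\otimes d_-)\psi$, since $d^2=0$.

Iterating $\psi$ gives a comodule isomorphism $\mathcal K_-\otimes\mathcal K_+\to\mathcal K$. Under it, $d$ becomes $1\otimes d_++(-1)^kd_-\otimes1$, where $k$ is the degree in $\Lambda_+$. The Künneth formula gives $\operatorname{Ber}=\operatorname{Ber}_-\operatorname{Ber}_+$.

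It remains to show that these factors commute. Put $b=\operatorname{Ber}_-$. On homology, $\psi$ induces an operator $G\in GL(V_+)$ such that $G\otimes G$ commutes with $R_+$ and $bAb^{-1}=G^{-1}AG$. By multiplicativity of the Berezinian,
$$b\,\operatorname{Ber}_+(A)\,b^{-1}=\operatorname{Ber}_+(G^{-1}AG)=\operatorname{Ber}_+(A).$$
Evaluating at $N$ and using Step 3 completes the proof. ∎

## 8. Proof of Theorem D

**(a) ⇒ (b) and (c) ⇒ (b).** Under (a), the matrix $Z^{\otimes m}$ is an $\mathcal H_m$-linear isomorphism $V'^{\otimes m}\otimes K\cong V^{\otimes m}\otimes K$.

Under (c), the equivalence $F$ is the cotensor product with a bi-Galois object $K\neq0$ [Sch]. The Galois map gives natural isomorphisms $F(X)\otimes K\cong X\otimes K$, so the same conclusion holds.

In either case, the Krull–Schmidt theorem gives (b).

**(b) ⇒ (a).** The annihilators of the tensor powers agree, so §3 applies. Let $\mathcal E$ be the algebra generated by the universal $(R,R')$-matrix, and put $I=\langle M\rangle\mathcal E=\mathcal E\langle M\rangle$.

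The dual of $\mathcal E_m$ is $\operatorname{Hom}_{\mathcal H_m}(V'^{\otimes m},V^{\otimes m})$. By (b), the images of these homomorphisms span $V^{\otimes m}$. Since $y^{\otimes k}$ acts nontrivially on $V^{\otimes nk}$, we get $y^{\otimes k}Z^{\otimes nk}\neq0$. Hence $I^k\ne0$ for all $k$.

Factor out the proper ideal $\{e:I^keI^k=0\text{ for some }k\}$, keeping the same notation. Since $\langle M\rangle$ is finite-dimensional, $I$ now has zero left and right annihilators.

Form the Martindale ring of quotients $\mathcal Q$ with respect to the powers of $I$. Its elements are left $\mathcal E$-linear maps $I^k\to\mathcal E$, written on the right. Two maps are identified if they agree on some power of $I$, and multiplication is composition. The nonzero algebra $\mathcal E$ embeds in $\mathcal Q$ by right multiplication.

For $e\in I$, Cramer's rule gives a matrix $X(e)$ over $\mathcal E$ with $X(e)Z=e\cdot1$. This matrix is unique, because $XZ=0$ implies $Xm=XZa_m=0$ for all entries $m$ of $M$. So $e\mapsto X(e)$ is left linear. It defines a matrix $T$ over $\mathcal Q$ with $TZ=1$.

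From $(ZT-1)Z=0$ we get $(ZT-1)\langle M\rangle=0$. Evaluating the entries of $ZT-1$ on a high power of $I$ produces elements of $\mathcal E$ that annihilate $I$ from the left. These are zero, so $ZT=1$.

**(a) and (b) ⇒ (c).** For $R^{(1)},R^{(2)}\in\{R,R'\}$, let $H(R^{(1)},R^{(2)})$ be generated by the universal invertible $(R^{(1)},R^{(2)})$-matrix and its inverse. Matrix multiplication defines coproducts between these algebras, and Lemma 4 provides the antipodes $Z\mapsto Z^{-1}$. So they form a cogroupoid. All four algebras are nonzero, by (a) and Lemma 4.

For such a connected cogroupoid, $K=H(R,R')$ is a bi-Galois object, and cotensoring with it is a monoidal equivalence [Bi, §2].

Every element of $V\otimes K$ is uniquely of the form $Zv'$ with $v'\in V'\otimes K$. It lies in $V\,\square\,K$ exactly when $v'$ is coinvariant, that is, when $v'\in V'$. So the equivalence takes $V$ to $V'$. The relation $RZ_1Z_2=Z_1Z_2R'$ shows that it takes $R$ to $R'$. ∎
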